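\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\cal E}}
\newcommand{\CL}{{\cal C}{\cal L}ie}
\newcommand{\G}{{\bf G}}
\newcommand{\oH}{\overline H}
\newcommand{\tH}{\widetilde H}
\newcommand{\oL}{\overline L}

\begin{document}

\title{Hodge correlators as a curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Summary}

Goncharov \cite{G2} attaches to a compact K\"ahler manifold $X$ with a base
point a family of integrals indexed by plane trivalent trees, the
{\it Hodge correlators}. His main theorem says that they add up to a homology
class which is independent of all auxiliary choices and is functorial in $X$.
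His proof follows each change of choice, and then each map, through the trees.

We give a short proof. We construct a commutative DG algebra $\E(X)$, which
involves no choices and is functorial in $X$. The generating series of the
Hodge correlators turns out to be the curvature of a connection with
coefficients in $\E(X)$. The cocycle condition is then the Bianchi identity.
Independence of choices and functoriality are two cases of one gauge
equivalence, Proposition \ref{unique}. The argument rests on the $dd^c$-lemma,
and uses no result of \cite{G2}.

\subsection{Hodge correlators and the main theorems}\label{defs}

Manifolds are compact, connected, K\"ahler and of positive dimension. Maps are
holomorphic. Let $n=\dim_\C X$, let $A$ be the algebra of smooth complex forms
on $X$, and put
$$
d^c=\partial-\overline\partial,\qquad H=H^*(X,\C),\qquad
\tH=\oplus_{i>0}H^i,\qquad \oH=\oplus_{0<i<2n}H^i .
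$$
All tensor products and operators obey the Koszul sign rule.

\paragraph{The Lie algebra $L_X$.}
Choose a basis $\{e_i\}$ of $\tH$ of pure Hodge type, containing the class
$e\in H^{2n}$ with $\int e=1$. Let $\{h_i\}$ be the dual basis, graded by
$|h_i|=1-|e_i|\le 0$. The element dual to $e$ is called $w$; it has degree
$1-2n$. Let $L_X$ be the free graded Lie algebra on the $h_i$, and $\oL_X$ the
subalgebra generated by the $h_i\ne w$. We complete these algebras, and all
tensor products with them, with respect to word length. Products are taken in
the tensor algebra, so $z^2=\frac12[z,z]$ for odd $z$. The differential
$\delta$ of $L_X$ is defined by
$$
\delta\tau_X+\tau_X^2=0,\qquad \tau_X=\sum e_i\otimes h_i .
$$
It raises length by one. Put $S=\delta w$. A map $f:X\to Y$ induces a map
$f_*:L_X\to L_Y$, defined by $f_*\tau_X=f^*\tau_Y$. It commutes with $\delta$,
since $f_*\delta\tau_X$ and $\delta f_*\tau_X$ both equal $-f^*\tau_Y^2$.

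Let $\CL_X$ be the space of cyclically invariant tensors in the letters
$h_i\neq w$ which, as functionals on words $v_0\otimes\dots\otimes v_m$ in
$\oH[1]$, kill all nontrivial shuffle products in $v_1,\dots,v_m$. Its
differential is dual to the multiplication of cyclic neighbours, products of
degree $2n$ being set to zero. Up to completion and a shift by $2n-2$, this is
the complex $\CL_{{\mathbb H}_*}\otimes{\cal H}$ of \cite{G2}.

\paragraph{Green currents.}
Let $\mu$ be either the $\delta$-current $\delta_a$ of a point $a\in X$, or a
smooth $2n$-form of integral $1$. Represent $e$ by $\mu$, and each other $e_i$
by a closed form of the same Hodge type. Call the representatives $\alpha_i$,
and put $\alpha=\sum\alpha_i\otimes h_i$. Let $P$ be the projector onto the
span of $1$ and the $\alpha_i$ which is orthogonal for the pairing
$\int\beta\wedge\gamma$. A {\it Green current} is a symmetric
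$(n-1,n-1)$-current $G(x,y)$ on $X\times X$ with
\begin{equation}\label{green}
dd^cG=P-\delta_\Delta .
\end{equation}
We denote a kernel and its operator by the same letter:
$G\beta=\int_yG(x,y)\beta(y)$.

Arbitrary currents cannot be multiplied, so the definition of the correlators
presupposes some regularity. For smooth $\mu$ we call $G$ {\it regular} if it
takes smooth forms to smooth forms. For $\mu=\delta_a$ we call it regular if
\begin{equation}\label{shape}
G(x,y)=G_0(x,y)+g(x)+g(y),\qquad dd^cg=\delta_a-\mu_0,
\end{equation}
where $G_0$ is regular for a smooth $\mu_0$. This is the shape of the
singularities in the proof of \cite[Lemma 2.2]{G2}. Regular currents exist.
For the harmonic forms of a K\"ahler metric, symmetrise the kernel of a
multiple of $\Lambda\Delta^{-1}$; for other smooth representatives, add a
smooth form. Green currents are assumed regular, except in the Remark in
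Section \ref{base}, which treats arbitrary ones.

\paragraph{The correlators.}
Take a plane trivalent tree with at least four legs, one of them marked. Walk
around it starting from the marked leg, and order the edges as they are first
met. Take a copy of $X$ for each internal vertex. Put $\alpha$ on every leg and
$d^cG$ on every internal edge, and multiply these odd factors in the order of
the edges. Now move one of the symbols $d^c$ to the front, erase it, and
average over the choice of the symbol. Integrate over all the copies of $X$.

For smooth $\mu$ the integration is done one vertex at a time, towards any
chosen vertex. Each step yields a smooth form, and the result does not depend
on the chosen vertex since $G$ is symmetric. For $\mu=\delta_a$ see Lemma
\ref{limit}.

The sum over all marked trees is a tensor $\G$ in the letters $h_i$. It has
degree $2-2n$, so $w$ does not occur in it, and $\mu$ may be omitted from the
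legs. Its coefficients are the Hodge correlators ${\rm Cor}^*_{\cal H}$ of
\cite{G2}. Indeed, erasing and averaging is the operator $\xi$ used there. Our
order of the edges gives the orientation of a tree used there: it is the cyclic
order for a tripod, and growing two legs $F_0,F_1$ out of a leg multiplies it
by $F_0\wedge F_1$. The normalisations differ by a sign and a power of
$4\pi i$, which depend only on the number of legs. Such factors do not affect
the theorems, since $\delta$ and $f_*$ are homogeneous in length.

By Poincar\'e duality there is a unique $\oH$-valued tensor $\nu=\nu_X$ with
$$
\G=\int\tau_X\,\nu .
$$
Define a derivation $\theta_X$ by $\theta_X\tau_X=\nu$. It kills $w$, and it is
the derivation which \cite[Sections 1.2, 1.4]{G2} assigns to $\G$.

\begin{theorem}\label{A}
(i) The tensor $\G$ is a cycle in $\CL_X$, and $\theta_X$ is a derivation of
$L_X$ of degree zero commuting with $\delta$.

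(ii) If $n\ge2$, the homology class of $\G$ in $\CL_X$ depends only on
$(X,\mu)$. If $n=1$, then $\G$ itself depends only on $(X,\mu)$, except for its
term of length four: on $\oL_X$ the derivation $\theta_X$ is defined up to a
multiple of ${\rm ad}\,S$.
\end{theorem}

Dually, the correlators induce a linear function on the homology of cyclic
words modulo shuffles, and (ii) says that this function is canonical.

\begin{theorem}\label{B}
Let $f:X\to Y$ be a map and $a\in X$. Define $\theta_X$ and $\theta_Y$ by any
choices with $\mu=\delta_a$ and $\mu=\delta_{f(a)}$. Then there is an
$f_*$-derivation $B:L_X\to L_Y$ of degree $-1$ such that
$$
\theta_Yf_*-f_*\theta_X=\delta B+B\delta .
$$
Thus, up to homotopy, $\theta_Y$ preserves $f_*L_X$ and agrees on it with the
push forward of $\theta_X$.
\end{theorem}

These are Theorems 1.1 and 1.4 of \cite{G2}. The second is stated as a homotopy
between two maps, as in its precise version \cite[Theorem 5.17]{G2}. Our $B$ is
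obtained by a recursion, not by the closed formula given there. Our wording is
more careful than that of \cite{G2} on three points: the term of length four
for curves, the words ``up to homotopy'', and the presence of $w$ in $L_Y$.
Section \ref{sharp} shows that each is needed.

\paragraph{Earlier work.}
Curves were treated first, in \cite{G1}. A footnote in \cite{G2} announces a
less computational proof of functoriality, and \cite{G3} states both theorems
for local systems without proofs. We know of no written proof other than that
of \cite{G2}. The closest construction is due to Pridham \cite{P}. He varies
the formality quasi-isomorphism of \cite{DGMS}, obtains a derivation which
encodes the real mixed Hodge structure, and computes it through the Green
operator of a metric. Obstruction classes of a similar kind are studied by
Magalh\~aes \cite{Ma}. We do not use these works, nor prove a comparison with
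them.

Several of our tools are standard. Connections with values in a free Lie
algebra are Chen's \cite{Ch}, and the recursion (\ref{rec}) is homotopy
transfer, cf.\ \cite{Me}. The induction in Proposition \ref{unique} is the
gauge argument of Goldman and Millson \cite{GM}. The product in $\E(X)$ is
modelled on the $*$-product of Green currents \cite{GS}, and is related to the
product on the Hodge complex in \cite{G1}. Lemma \ref{cyclic} is Kontsevich's
description of special derivations \cite{K}, and Lemma \ref{inject} is a
pointed relative of the comparison of cyclic and ordinary Harrison cohomology
in \cite{HL}. What we add is the algebra $\E(X)$ and the identification of
$\nu$ with a curvature.

\section{Almost flat connections}

\subsection{The algebra $\E(X)$}

Let $K={\rm Ker}\,d\cap{\rm Ker}\,d^c\subset A$. The $dd^c$-lemma
\cite[Lemma 5.11]{DGMS} says that {\it a form in $K$ which is $d$-exact or
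$d^c$-exact is $dd^c$-exact}.

Suppose that $dd^c\gamma=0$. The lemma gives $d^c\gamma=d^cd\beta$ and
$d\gamma=dd^c\beta'$, so
$$
\gamma=\kappa+d\beta+d^c\beta',\qquad \kappa\in K .
$$
We have $\int\gamma\kappa'=\int\kappa\kappa'$ for all $\kappa'\in K$. So, by
Poincar\'e duality, the class $[\gamma]:=[\kappa]\in H$ depends only on
$\gamma$. The map $\gamma\mapsto[\gamma]$ kills $dA+d^cA$, is $K$-linear and
commutes with pull backs.

\begin{definition}
Let $s$ be a symbol of degree $1$. Set $\E=\E(X)=K\oplus s(A/d^cA)$, with
$$
(\kappa+s\varphi)(\kappa'+s\varphi')=\kappa\kappa'
+s\bigl(\varphi\kappa'+(-1)^{|\kappa|}\kappa\varphi'+\varphi\,d^c\varphi'\bigr),
\qquad d(\kappa+s\varphi)=-s\,d\varphi .
$$
Define $\pi:\E\to A$ and $\sigma:\E\to H$ by
$\pi(\kappa+s\varphi)=\kappa+d^c\varphi$ and
$\sigma(\kappa+s\varphi)=[\kappa]$.
\end{definition}

One may think of $s$ as a formal copy of $d^c$. The kernel of $\pi$ is
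$J=\{d^c\gamma-s\gamma:\ dd^c\gamma=0\}$. Define a map of degree $-1$
$$
c:J\longrightarrow H,\qquad c(d^c\gamma-s\gamma)=[\gamma].
$$

\begin{lemma}\label{alg}
$\E$ is a commutative DG algebra, and $\pi$, $\sigma$ are maps of DG algebras.
For $j\in J$ and $z\in\E$ one has
\begin{equation}\label{rules}
\sigma(j)=0,\qquad s\varphi\cdot j=0,\qquad c(dj)=0,\qquad
c(zj)=(-1)^{|z|}\sigma(z)\,c(j).
\end{equation}
All these structures commute with pull backs.
\end{lemma}

{\bf Proof}. The product is well defined modulo $d^cA$ and is $K$-bilinear.
The maps $\pi$ and $\sigma$ respect the product and $d$ by inspection. The
formula $s\varphi\cdot z=s(\varphi\,\pi(z))$ gives associativity and
$s\varphi\cdot j=0$. Commutativity is the relation
$d^c(\varphi\varphi')=0$ in $A/d^cA$, and the Leibniz rule follows from
$dd^c=-d^cd$.

Let $j=d^c\gamma-s\gamma$. Then $\sigma(j)=0$ by the $dd^c$-lemma, and
$c(dj)=-[d\gamma]=0$. For $\kappa\in K$ we have
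$\kappa j=(-1)^{|\kappa|}\bigl(d^c(\kappa\gamma)-s(\kappa\gamma)\bigr)$, which
gives the last formula. The lemma is proved.

\subsection{Curvature and gauge transformations}

Let $L=L_Y$, where $Y$ need not be $X$. A {\it connection} is an element
$\Psi=\kappa+s\varphi$ of degree $1$ in $\E(X)\otimes L$. Its {\it curvature}
and its {\it class} are
$$
F(\Psi)=(d+\delta)\Psi+\Psi^2,\qquad \tau=\sigma(\Psi)\in\tH\otimes L .
$$
We call $\Psi$ {\it almost flat} if $F(\Psi)\in J\otimes L$, that is, if
$\pi(\Psi)$ is flat.

Let $\Psi$ be almost flat. Then $\delta\tau+\tau^2=\sigma F(\Psi)=0$, so
$$
D_\tau=\delta+[\tau,\,\cdot\,]
$$
is a differential on $H\otimes L$. We write $\equiv$ for congruence modulo
$D_\tau(\tH\otimes L)$. Apply $c$ to the Bianchi identity
$(d+\delta)F+[\Psi,F]=0$, and to the expansion of $F(\Psi+j)$ for
$j\in J\otimes L$ of degree $1$. By (\ref{rules}) we get
\begin{equation}\label{bianchi}
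D_\tau\,cF(\Psi)=0,\qquad cF(\Psi+j)=cF(\Psi)-D_\tau(cj).
\end{equation}

Let $\mu$ be any $2n$-current on $X$ with $\mu(1)=1$. Denote by
$\mu(\varphi)\in L^0$ its value on the $0$-form part of $\varphi$. Set
$$
N_\mu(\Psi)=cF(\Psi)-D_\tau\,\mu(\varphi).
$$
This is a $D_\tau$-cocycle of degree $1$. It lies in $\tH\otimes L$, since
$L^1=0$.

\begin{proposition}\label{unique}
If two almost flat connections $\Psi$ and $\Psi'$ have the same class, then
$N_\mu(\Psi)\equiv N_\mu(\Psi')$.
\end{proposition}

{\bf Proof}. By (\ref{bianchi}), adding a constant from $L^0$ to $\varphi$ does
not change $N_\mu$. So we may assume that $\mu(\varphi)=\mu(\varphi')=0$.

Take $\rho\in A\otimes L$ of degree $-1$ with $\mu(\rho)=0$, and put
$\lambda=s\rho$. Consider the gauge transform
$$
\Psi^\lambda=e^{-\lambda}\Psi e^{\lambda}+e^{-\lambda}(d+\delta)e^{\lambda}
\in\E\otimes L .
$$
It has the same class as $\Psi$, since $\sigma(\lambda)=0$. It has the same
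curvature, since $\lambda$ annihilates $J$. Both $\Psi$ and $\lambda$ lie in
$\E^{\ge1}\otimes L$, so $\Psi^\lambda=\Psi-s\,\delta\rho$ modulo
$\E^{\ge2}\otimes L$. Hence the condition $\mu(\varphi)=0$ is preserved too.

Let $\beta$ be the term of lowest length $k$ in $\pi(\Psi')-\pi(\Psi)$. It is
$d^c$-exact, because the classes agree. It is $d$-closed, because $\pi(\Psi)$
and $\pi(\Psi')$ are flat. So $\beta=dd^c\rho$ with $\rho$ of length $k$.
Subtracting a constant from $\rho$, we arrange that $\mu(\rho)=0$. Then
$\pi(\Psi^{s\rho})=\pi(\Psi)+\beta$ up to terms of length $>k$. We repeat this
step and pass to the limit, which exists since the step changes nothing in
length $<k$. So we may assume that $\pi(\Psi)=\pi(\Psi')$.

Now $j=\Psi'-\Psi$ lies in $J\otimes L$, and $cj=[\varphi-\varphi']$. The
$0$-form part of $\varphi-\varphi'$ is $dd^c$-closed, hence constant, hence
zero by our normalisation. Thus $cj\in\tH\otimes L$, and (\ref{bianchi})
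finishes the proof.

\section{Hodge correlators and curvature}

In this section $L=L_X$ and $\tau=\tau_X$.

\subsection{Cyclic words and derivations}

\begin{lemma}\label{cyclic}
The map $b\mapsto\int\tau b$ identifies the subcomplex
$$
{\cal C}=\Bigl\{b\in\oH\otimes\oL_X:\ \int[\tau,b]=0\Bigr\}
\subset(\tH\otimes L,\,D_\tau)
$$
with $\CL_X$, up to the sign of the differential.
\end{lemma}

{\bf Proof}. For $b\in{\cal C}$ we have $D_\tau b\in\oH\otimes\oL_X$ and
$\int[\tau,D_\tau b]=-\delta\int D_\tau b=0$, so ${\cal C}$ is a subcomplex. A
tensor kills all nontrivial shuffle products if and only if it is a Lie element
\cite{R}. So, by Poincar\'e duality, the tensors satisfying the shuffle
relations are exactly the $\int\tau b$ with $b\in\oH\otimes\oL_X$.

Moving the first letter to the end takes $\int\tau b$ to
$(-1)^{|b|}\int b\tau$. So cyclic invariance means that $\int[\tau,b]=0$.
Finally,
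$$
-\int\tau D_\tau b=\delta\int\tau b+(-1)^{|b|}\int\tau b\tau .
$$
The first term on the right is dual to multiplying adjacent letters, and the
second to multiplying the last letter by the first. The lemma is proved.

\vskip 2mm
For a map $f:X\to Y$, an $f_*$-derivation $B:L_X\to L_Y$ is the same thing as
an element $B\tau\in\tH\otimes L_Y$. Applying $B$ to $\delta\tau=-\tau^2$ gives
\begin{equation}\label{der}
\bigl(\delta B-(-1)^{|B|}B\delta\bigr)\tau=D_{f_*\tau}(B\tau).
\end{equation}

\subsection{The connection of a Green current}

\begin{proposition}\label{main}
The element $\nu$ is a cocycle in ${\cal C}$. Almost flat connections of class
$\tau$ exist, and $\nu\equiv N_\mu(\Psi)$ for each of them.
\end{proposition}

By Proposition \ref{unique} it is enough to find one such $\Psi$. Here we treat
smooth $\mu$, and in Section \ref{base} the case $\mu=\delta_a$.

\vskip 2mm
{\bf Proof for smooth $\mu$}. The kernel $d^cG$ defines the operator
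$Q=d^cG-Gd^c$, and (\ref{green}) reads
\begin{equation}\label{hom}
dQ+Qd=P-1 .
\end{equation}
The projector $P$ kills $dA+d^cA$. Define $\varphi,\psi\in A\otimes L$ by
induction on length:
\begin{equation}\label{rec}
\psi=\alpha+d^c\varphi,\qquad \varphi=G(\psi^2).
\end{equation}
Set
$$
\Psi=\alpha+s\varphi,\qquad
\eta=\varphi\alpha-\alpha\varphi+\varphi\,d^c\varphi .
$$
Then $\Psi^2=\alpha^2+s\eta$ and $\psi^2=\alpha^2+d^c\eta$. As $\psi^2$ is
$d^c$-closed, we also have $\psi=\alpha+Q(\psi^2)$.

\vskip 2mm
{\it Step 1: $\Psi$ is almost flat.} Let $R=(d+\delta)\psi+\psi^2$. We have
$P(\psi^2)=P(\alpha^2)=-\delta\alpha$. So by (\ref{hom})
$$
R=\delta\alpha+(P-1)\psi^2-Q(d+\delta)\psi^2+\psi^2=-Q(R\psi-\psi R).
$$
Hence $R=0$ by induction on length.

\vskip 2mm
{\it Step 2: $\G=-\int\alpha\eta$.} Iterating $\psi=\alpha+Q(\psi^2)$ expands
$\psi$ as a sum over plane binary branches, with $\alpha$ on the legs, $d^cG$
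on the other edges, and the factors in the order of Section \ref{defs}. Each
term is $d^c$-closed. Erasing $d^c$ on the first edge gives the corresponding
term of $\varphi$.

It does not matter which $d^c$ is erased in a tree. Indeed, if two internal
edges share a vertex, integrate towards it. The three branches give forms
$d^c\varphi_1$, $d^c\varphi_2$, $\psi_3$, and the two erasures differ by
$\pm\int d^c(\varphi_1\varphi_2\psi_3)=0$. So we may erase the first $d^c$.
Before erasing, the integrands at the vertex of the marked leg add up to
$\alpha(d^c\varphi\,\alpha+\alpha\,d^c\varphi+d^c\varphi\,d^c\varphi)$. After
erasing they add up to $-\alpha\eta$.

Thus $\nu$ is the $\oH$-component of $-[P\eta]$. Since
$[P\eta]\in\tH\otimes L$ for degree reasons,
\begin{equation}\label{nu}
-[P\eta]=\nu-e\otimes\int\eta .
\end{equation}

{\it Step 3: $P\varphi$ and $\int\eta$ are $\delta$-exact.} Multiplying
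(\ref{hom}) by $P$ on the left gives $PGdd^c=0$. Since
$\psi^2=-dd^c\varphi-\delta\psi$ by Step 1,
\begin{equation}\label{Pphi}
P\varphi=PG(\psi^2)=-\delta\,PG\psi .
\end{equation}
In particular $\mu(\varphi)=\delta\ell$ for some $\ell\in L^{-1}$.

Next put $u=\iint G(x,y)\,\psi_x\psi_y=\frac12\int[\psi,G\psi]\in L$. On
$X\times X$ we have $d(\psi_x\psi_y)=dd^c\chi$, where
$\chi=\varphi_x\alpha_y-\alpha_x\varphi_y+\varphi_x\,d^c\varphi_y$ restricts to
$\eta$ on the diagonal. So
$\delta(\psi_x\psi_y)=-dd^c\chi-\psi_x^2\psi_y+\psi_x\psi_y^2$ by Step 1. Using
(\ref{green}) and (\ref{rec}) we get
$$
\delta u=-\iint(P-\delta_\Delta)\chi-\int[\varphi,\psi]
=\int\varphi\,d^c\varphi-\int[\varphi,\psi].
$$
Since $\int[\varphi,d^c\varphi]=2\int\varphi\,d^c\varphi$, this says that
\begin{equation}\label{top}
\delta u=-\int\eta .
\end{equation}

{\it Step 4: the curvature.} We have
$F(\Psi)=\delta\alpha+\alpha^2-s(d\varphi+\delta\varphi-\eta)$. For a
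$dd^c$-closed form $\gamma$ one has $[\gamma]=[P\gamma]$. So (\ref{Pphi}),
(\ref{nu}) and (\ref{top}) give
$$
cF(\Psi)=[\delta P\varphi]-[P\eta]=\nu+D_\tau(e\otimes u).
$$
Also $D_\tau\mu(\varphi)=D_\tau\delta\ell=-D_\tau[\tau,\ell]$, because
$D_\tau^2\ell=0$. Therefore
$$
N_\mu(\Psi)=\nu+D_\tau\bigl(e\otimes u+[\tau,\ell]\bigr)\equiv\nu .
$$
In particular $\nu$ is a cocycle in $\oH\otimes L$. It does not involve $w$ for
degree reasons, and $\int[\tau,\nu]=\int D_\tau\nu=0$. So $\nu\in{\cal C}$, and
the smooth case is proved.

\subsection{The base point}\label{base}

Let $\mu=\delta_a$, and let $G$ be as in (\ref{shape}). If smooth forms $g_t$
converge to $g$ as currents, then $G_t=G_0+g_t(x)+g_t(y)$ is a regular Green
current for the smooth form $\mu_t=\mu_0+dd^cg_t$, and $\mu_t\to\delta_a$.

\begin{lemma}\label{limit}
The tree integrals for $G$ exist. For suitable $g_t$ they are the limits of the
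tree integrals for $G_t$.
\end{lemma}

{\bf Proof}. Let $n\ge2$. A word contributes only if
$\sum(|\alpha_i|-1)=2n-2>0$, so some leg carries a form of degree at least $2$.
Integrate towards that leg. The form fed into an internal edge has degree at
most $2+\sum(|\alpha_i|-1)<2n$, the sum being over the legs behind the edge. On
such forms the kernels $g(x)$ and $d^cg(x)$ act by zero, while $g(y)$ and
$d^cg(y)$ return constants. So all the forms which arise are smooth, and the
integral is a polynomial in finitely many pairings of $g$ with smooth forms.
Any choice of $g_t$ will do.

Let $n=1$. Up to smooth functions, $G_0$ is a multiple of $\log|x-y|^2$ near
the diagonal, and $g$ is a multiple of $\log|x-a|^2$ near $a$. Obtain $g_t$ by
replacing the latter with $\log(|x-a|^2+t)$, using a cutoff. Expand the
integrand by (\ref{shape}). A term containing the $1$-form $d^cg_t$ twice at
the same vertex is zero. For any $\varepsilon>0$, the other terms are bounded
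uniformly in $t\in[0,1]$ by a multiple of
$$
\prod_{\text{internal edges }xy}|x-y|^{-1}
\prod_{\text{internal vertices }x}|x-a|^{-1-\varepsilon},
$$
where $|x-y|$ is the distance. This is integrable for small $\varepsilon$:
remove the extremal vertices one at a time, using
$\int_y|x-y|^{-1}|y-a|^{-1-\varepsilon}\le C|x-a|^{-\varepsilon}$ for
$0<\varepsilon<1$. The lemma follows by dominated convergence.

\vskip 2mm
{\bf Proof of Proposition \ref{main} for $\mu=\delta_a$}. Fix an almost flat
$\Psi$ of class $\tau$. By the smooth case, the element $\nu_t$ defined by
$G_t$ is a cocycle in ${\cal C}$, and $\nu_t\equiv N_{\mu_t}(\Psi)$. Now
$\nu_t\to\nu$ by Lemma \ref{limit}, and $N_{\mu_t}(\Psi)\to N_{\delta_a}(\Psi)$
by the definition of $N_\mu$. In each length the cocycles and the coboundaries
are subspaces of a finite dimensional space, hence closed. The proposition is
proved.

\vskip 2mm
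{\bf Remark}. Let $G$ be any Green current for $\delta_a$, regular or not.
Applying the heat operator of $X\times X$ to $G-G_0$ gives regular Green
currents $G_t\to G$ for smooth forms $\mu_t\to\delta_a$. As above, the classes
of the $\nu_t$ converge to the class of $N_{\delta_a}(\Psi)$. So no regularity
is needed if the singular integrals are defined by this smoothing.

\section{Functoriality and independence of choices}

\subsection{Proof of Theorem \ref{B}}

Choose almost flat connections $\Psi_X$ and $\Psi_Y$ of classes $\tau_X$ and
$\tau_Y$. Then $f^*\Psi_Y$ and $f_*\Psi_X$ are almost flat connections in
$\E(X)\otimes L_Y$, of the same class $\tau=f^*\tau_Y=f_*\tau_X$. By
Propositions \ref{main} and \ref{unique},
$$
f^*\nu_Y\equiv f^*N_{\delta_{f(a)}}(\Psi_Y)=N_{\delta_a}(f^*\Psi_Y)
\equiv N_{\delta_a}(f_*\Psi_X)=f_*N_{\delta_a}(\Psi_X)\equiv f_*\nu_X .
$$
The two ends are $\theta_Yf_*\tau_X$ and $f_*\theta_X\tau_X$. Write their
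difference as $D_\tau(B\tau_X)$ and apply (\ref{der}). The theorem is proved.

\subsection{Proof of Theorem \ref{A}}

Part (i) follows from Proposition \ref{main}, Lemma \ref{cyclic} and
(\ref{der}). By Proposition \ref{main}, two sets of choices with the same $\mu$
give $\nu\equiv\nu'$. These elements have length at least $3$. So for $n\ge2$
part (ii) follows from the next lemma.

\begin{lemma}\label{inject}
Let $n\ge2$. Let $b\in\tH\otimes L_X$ have degree $0$ and length at least $2$,
and suppose that $D_\tau b\in{\cal C}$. Then $D_\tau b=D_\tau b'$ for some
$b'\in{\cal C}$.
\end{lemma}

{\bf Proof}. The element $\int b\in L_X$ has degree $-2n>2|w|$, so each of its
monomials contains $w$ at most once. By the Jacobi identity it is a sum of
brackets $[h_i,\,\cdot\,]$ with $h_i\ne w$. Hence $\int b=\int[\tau,q]$ for
some $q\in\oH\otimes L_X$. Put $b'=b-D_\tau q$. Then $\int b'=0$, so
$b'\in\oH\otimes L_X$, and $\int[\tau,b']=\int D_\tau b=0$. Thus the tensor
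$\int\tau b'$ is cyclically invariant, and none of its words begins with $w$.
So it does not involve $w$, and $b'\in{\cal C}$. The lemma is proved.

\vskip 2mm
Let $n=1$. Then the forms $\alpha_i$ are unique, and $G$ is unique up to a
constant $C$. For smooth $\mu$, adding $C$ leaves $\psi$ unchanged and adds
$C\int\psi^2=-CS$ to $\varphi$. By (\ref{nu}) it adds $C\,{\rm ad}\,S$ to
$\theta_X$ on $\oL_X$. By Lemma \ref{limit} the same holds for $\mu=\delta_a$.
Theorem \ref{A} is proved.

\subsection{Remarks on the statements}\label{sharp}

Nothing in this subsection is used in the proofs.

\paragraph{Curves.}
For a curve of positive genus, ${\rm ad}\,S\neq0$ and $\CL_X$ has zero
differential. So the correlators of length four do depend on the constant in
$G$. In \cite{G1} this constant is fixed by a tangent vector at $a$.

\paragraph{Preserving the subalgebra.}
If $f_*$ is injective, we can extend $B$ to a derivation of $L_Y$. Then the
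representative $\theta_Y-(\delta B+B\delta)$ preserves $f_*L_X$ and equals
$\theta_X$ there. But $\theta_Y$ itself need not preserve $f_*L_X$. Let
$Y=C_1\times C_2$ be a product of elliptic curves, and let $X=C_1$. Add
$\omega(x)+\omega(y)$ to the Green current of $Y$, where $\omega$ is an area
form of $C_1$. For $0\ne h\in H_1(C_1)$ this changes the length three term of
$\theta_Y(h)$ by a nonzero multiple of $[h,[p,q]]\notin f_*L_X$, where $p,q$ is
a basis of $H_1(C_2)$.

\paragraph{The fundamental class of $Y$.}
If $\dim X<\dim Y$, then $f_*$ and $B$ take $\oL_X$ to $\oL_Y$ for degree
reasons, so Theorem \ref{B} holds for these smaller algebras as well. If
$\dim X>\dim Y$ and $f$ is onto, even $f_*$ does not take $\oL_X$ to $\oL_Y$.

In equal dimensions the homotopy may need $w$. Let
$f:C'\times{\mathbb P}^{n-1}\to C\times{\mathbb P}^{n-1}$ come from a covering
of curves of genera $g'>g>0$. Let $\gamma\ne0$ be a holomorphic $1$-form on
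$C$, and $\omega$ a volume form on ${\mathbb P}^{n-1}$. Let $\beta\neq0$ be an
antiholomorphic $1$-form on $C'$ orthogonal to $f^*H^1(C)$. Suppose that $B$
takes $\oL_X$ to $\oL_Y$. Evaluate the identity of Theorem \ref{B} on the word
$\gamma\otimes\gamma\otimes\overline\gamma\omega$, and pair the result with
$\beta$. All terms vanish except the correlator of
$\beta\otimes f^*\gamma\otimes f^*\gamma\otimes f^*(\overline\gamma\omega)$ on
$X$, so this correlator must vanish too. However, $\beta f^*\gamma=dd^cv$ for a
nonconstant function $v$, and $Gdd^cv=v(a)-v$ by (\ref{hom}). So the correlator
equals $\pm\int(v(a)-v)f^*(\gamma\overline\gamma\omega)$, which is nonzero for
general $a$.

\end{document}
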